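\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\numberwithin{equation}{section}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Fricke Fixed Points and Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cox, McKay and Stevenhagen on
the values of $\Gamma_0(n)$-modular functions at fixed points of the
Fricke involution.  A quotient of two traces turns such a function into
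a rational function of $j$ with the same values at these points, so
that Shimura reciprocity is not needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
Let $n>1$.  Adjoining the involution $\tau\mapsto -1/(n\tau)$ of the
upper half plane $\fh$ to $\Gamma_0(n)$ gives the Fricke group
$\Gamma_0(n)^\dagger\subset\mathrm{PSL}_2(\R)$.  Its elements of
order~$2$ outside $\Gamma_0(n)$ are represented by the matrices
\begin{equation}
\label{alpha}
\alpha=\sqrt n\begin{pmatrix}A&B/n\\ C&-A\end{pmatrix},
\qquad nA^2+BC=-1,\quad C>0,
\end{equation}
with $A,B,C\in\Z$.  To each of them we attach its fixed point in $\fh$
and a lattice:
\[
\tau_\alpha=\frac{nA+\sqrt{-n}}{nC},\qquad
I_\alpha=[\tau_\alpha,1]=\Z\tau_\alpha+\Z.
\]
The number $\tau_\alpha$ is a root of $nCX^2-2nAX-B$, whose
discriminant is $-4n$ and whose content is $1$ or $2$.  The multiplier
ring $\co_\alpha$ of $I_\alpha$ is therefore the order of discriminant
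$-4n$ or $-n$ in $K=\Q(\sqrt{-n})$.  Let $H_\alpha$ be its ring class
field, and let $\sigma_\alpha\in\mathrm{Gal}(H_\alpha/K)$ be the image
of the ideal class $[I_\alpha]\in\Cl(\co_\alpha)$ under the Artin
isomorphism.

The classical theorem on singular moduli
\cite[Thms.\ 11.1, 11.36 and Cor.\ 11.37]{cox} says that if
$\mathfrak a$ and $\mathfrak b$ are invertible fractional ideals of an
order in $K$, then $K(j(\mathfrak a))$ is the ring class field of that
order, and the Artin symbol of $[\mathfrak b]$ sends $j(\mathfrak a)$
to $j(\mathfrak a\mathfrak b^{-1})$.  In our notation,
\begin{equation}
\label{levelone}
H_\alpha=K\big(j(\tau_\alpha)\big)\qquad\text{and}\qquad
\sigma_\beta\big(j(\tau_\alpha)\big)=j(\tau_\gamma)
\end{equation}
whenever $\co_\alpha=\co_\beta=\co_\gamma$ and
$[I_\gamma]=[I_\alpha I_\beta^{-1}]$.  Cox, McKay and Stevenhagen
\cite[Thm.\ 1.1]{cms} carried this from level $1$ to level $n$.  To
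state their result, write $\cM$ for the field of
$\Gamma_0(n)$-modular functions whose $q$-expansion at $\infty$ has
rational coefficients.  Poles are allowed both in $\fh$ and at the
cusps.

\begin{thm}[Cox--McKay--Stevenhagen]
\label{main}
Suppose that $f\in\cM$ has no pole at $\tau_\alpha$, where $\alpha$ is
as in \eqref{alpha}.  Then:
\begin{enumerate}
\item The value $f(\tau_\alpha)$ belongs to $H_\alpha$.
\item If $\beta$ and $\gamma$ are of the form \eqref{alpha}, with
$\co_\alpha=\co_\beta=\co_\gamma$ and
$[I_\gamma]=[I_\alpha I_\beta^{-1}]$, then $f$ has no pole at
$\tau_\gamma$, and
\[
\sigma_\beta\big(f(\tau_\alpha)\big)=f(\tau_\gamma).
\]
\end{enumerate}
\end{thm}

\noindent
The proof in \cite{cms} is an idelic computation with Shimura's
reciprocity law, done once for each of the two orders.  We instead
write down a function in $\Q(j)$ that agrees with $f$ at every
$\tau_\alpha$, after which the theorem is just \eqref{levelone}.  This
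function is a weighted average of the $\SL$-translates of $f$, in which
the weight of $f$ itself becomes infinite at $\tau_\alpha$.  The
construction is the same for all $n$ and for both orders, and it uses
only linear algebra and the first properties of $E_4$, $E_6$ and $j$.
The one arithmetic input to the proof is \eqref{levelone}, which
includes the case $f=j$ of the theorem.

Section~\ref{prelim} contains two lemmas, and Section~\ref{proof}
contains the construction.  In Section~\ref{haupt} we compare the
method with earlier work, of which Deuring's \cite{deuring} is the
closest, and we deduce the following form of \cite[Cor.\ 1.2]{cms}.

\begin{cor}
\label{cor}
If $f\in\cM$ is a principal modulus for $\Gamma_0(n)$ or for
$\Gamma_0(n)^\dagger$ and has no pole at $\tau_\alpha$, then
$\Q(f(\tau_\alpha))=\Q(j(\tau_\alpha))$.  In particular,
$f(\tau_\alpha)$ generates $H_\alpha$ over $K$.
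\end{cor}

\section{Lattices, Eisenstein Series, and Traces}
\label{prelim}

\noindent
For a lattice $L\subset\C$ and $k\in\{4,6\}$, put
$E_k(L)=\frac1{2\zeta(k)}\sum_{0\ne\omega\in L}\omega^{-k}$.  Then
$E_k(\tau)=E_k([\tau,1])$ is a modular form of weight $k$ for $\SL$
with rational $q$-expansion, and $\Delta=(E_4^3-E_6^2)/1728$ has no
zero in $\fh$ \cite[Ch.\ VII]{serre}.  Recall that a lattice $L$ is
determined by the two numbers $E_4(L)$ and $E_6(L)$
\cite[Cor.\ 11.7]{cox}, and that every modular function for $\SL$ lies
in $\C(j)$ \cite[Thm.\ 11.9]{cox}.

For $k\in\{4,6\}$, define
\[
F_k(\tau)=E_k\big([n\tau,1]\big)-E_k\big(\sqrt{-n}\,[\tau,1]\big)
=E_k(n\tau)-(-n)^{-k/2}E_k(\tau).
\]
The last expression shows that $F_k$ is a modular form of weight $k$
for $\Gamma_0(n)$ with rational $q$-expansion.

\begin{lem}
\label{zeros}
Let $\alpha$ be as in \eqref{alpha} and let $\delta\in\SL$.  Then
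$\delta\tau_\alpha$ is a common zero of $F_4$ and $F_6$ if and only if
$\delta\in\Gamma_0(n)$.
\end{lem}

\begin{proof}
Write $\tau=\tau_\alpha$ and
$\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
The formula for $\tau_\alpha$ gives
\[
\sqrt{-n}\begin{pmatrix}\tau\\1\end{pmatrix}
=\begin{pmatrix}A&B\\C&-nA\end{pmatrix}
\begin{pmatrix}n\tau\\1\end{pmatrix}.
\]
This matrix has determinant $1$, so
\begin{equation}
\label{homothety}
\sqrt{-n}\,[\tau,1]=[n\tau,1].
\end{equation}
Since $E_4$ and $E_6$ determine a lattice, $\delta\tau$ is a common
zero of $F_4$ and $F_6$ exactly when
$[n\,\delta\tau,1]=\sqrt{-n}\,[\delta\tau,1]$.  Multiply both sides by
$c\tau+d$, and use $[a\tau+b,c\tau+d]=[\tau,1]$ and \eqref{homothety}.
The condition becomes
\[
[n(a\tau+b),\,c\tau+d]=[n\tau,1].
\]
Both lattices have index $n$ in $[\tau,1]$.  They are therefore equal
if and only if the first is contained in the second, that is, if and
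only if $n\mid c$.
\end{proof}

\noindent
Let $\delta_1=1,\delta_2,\dots,\delta_r$ represent the cosets
$\Gamma_0(n)\delta$ in $\SL$; note that $r>1$.  The \emph{trace} of
$g\in\cM$ is
\[
\Tr(g)=\sum_{i=1}^r g\circ\delta_i.
\]
The next lemma is classical, and we prove it by the argument in
\cite[\S3]{deuring}.  It rests on the remark that \emph{a family of
elements of $\cM$ that is linearly dependent over $\C$ is linearly
dependent over $\Q$}.  Indeed, comparing $q$-expansions turns a linear
relation into a homogeneous linear system with rational coefficients in
finitely many unknowns, and if such a system has a nonzero complex
solution, it has a nonzero rational one.

\begin{lem}
\label{trace}
For every $g\in\cM$ we have $\Tr(g)\in\Q(j)$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_e$ be the distinct functions $g\circ\delta$ with
$\delta\in\SL$.  The coefficients of $\prod_\nu(X-g_\nu)$ are modular
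for $\SL$, so they lie in $\C(j)$.  Setting $X=g$ and clearing
denominators, we see that the functions $j^ag^b$ with $a\ge0$ and
$0\le b\le e$ are linearly dependent over $\C$, and hence over $\Q$.
Thus $g$ is a root of a nonzero polynomial in $\Q(j)[X]$ of degree at
most $e$.  As $j$ is $\SL$-invariant, each $g_\nu$ is a root as well.
So the polynomial has degree $e$ and roots $g_1,\dots,g_e$, and
$\Tr(g)=\frac re(g_1+\dots+g_e)$ lies in $\Q(j)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

\noindent
We can now pass from level $n$ to level $1$.  In the following
statement, values are taken in $\PP^1(\C)$.

\begin{prop}
\label{descent}
For every $f\in\cM$ there is a rational function $R\in\Q(X)$ such that
\[
f(\tau_\alpha)=R\big(j(\tau_\alpha)\big)
\qquad\text{for all $\alpha$ as in \eqref{alpha}.}
\]
\end{prop}

\begin{proof}
Let $T$ be the set of all points $\delta_i\tau_\alpha$ with $i\ge2$
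and $\alpha$ as in \eqref{alpha}.  There are only finitely many ideal
classes $[I_\alpha]$, so $T$ lies in finitely many orbits of $\SL$, and
hence of $\Gamma_0(n)$.  For $t\in\Q$, the function
\[
s=\frac{F_4^3+t\,F_6^2}{\Delta}
\]
belongs to $\cM$ and is holomorphic on $\fh$.  By Lemma~\ref{zeros} it
vanishes at every $\tau_\alpha$, while at a given point of $T$ it
vanishes for at most one value of $t$.  We may therefore fix $t$ so
that $s$ has no zero in $T$.  We also fix an integer $m\ge1$ that
exceeds the order of every pole of $f$ in $T$, orders being measured on
$\fh$.

Separating the term $i=1$ in each trace gives
\begin{align*}
s^m\Tr(f/s^m)&=f+s^m\sum_{i\ge2}(f/s^m)\circ\delta_i,\\
s^m\Tr(1/s^m)&=1+s^m\sum_{i\ge2}(1/s^m)\circ\delta_i.
\end{align*}
At any $\tau_\alpha$, the two sums over $i\ge2$ have at worst poles of
order less than $m$, by the choice of $t$ and $m$, whereas $s^m$ has a
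zero of order at least $m$.  The right hand sides are thus $f+o(1)$ and
$1+o(1)$ as $\tau\to\tau_\alpha$.  In particular $\Tr(1/s^m)$ is not
identically zero, and by Lemma~\ref{trace} we can define $R\in\Q(X)$ by
\begin{equation}
\label{average}
R(j)=\frac{\Tr(f/s^m)}{\Tr(1/s^m)}.
\end{equation}
Then $R(j(\tau))=(f(\tau)+o(1))/(1+o(1))$ as $\tau\to\tau_\alpha$, and
in the limit $R(j(\tau_\alpha))=f(\tau_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R$ from Proposition~\ref{descent}, and write $R=P/Q$ with coprime
$P,Q\in\Q[X]$.  As $f(\tau_\alpha)$ is finite, we have
$Q(j(\tau_\alpha))\ne0$, and so
\begin{equation}
\label{inclusion}
f(\tau_\alpha)=\frac{P(j(\tau_\alpha))}{Q(j(\tau_\alpha))}
\in\Q\big(j(\tau_\alpha)\big)\subset H_\alpha.
\end{equation}
Applying $\sigma_\beta$ and using \eqref{levelone}, we get
$Q(j(\tau_\gamma))\ne0$ and
\[
\sigma_\beta\big(f(\tau_\alpha)\big)
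=\frac{P(j(\tau_\gamma))}{Q(j(\tau_\gamma))}=f(\tau_\gamma).
\qedhere
\]
\end{proof}

\section{Principal moduli}
\label{haupt}

\noindent
Recall that $f$ is a principal modulus for a group if the field of
modular functions for that group is $\C(f)$.  In \cite{cms}, the field
$K(f(\tau_\alpha))$ is found by counting conjugates, which requires
knowing that every ideal class contains some $I_\alpha$.  We avoid the
count by using the function $j(\tau)+j(n\tau)$, as Koo and Shin
\cite[\S4]{ks} do at other quadratic points.

\begin{proof}[Proof of Corollary \ref{cor}]
The function $J(\tau)=j(\tau)+j(n\tau)$ lies in $\cM$ and is invariant
under $\Gamma_0(n)^\dagger$, so in either case $J\in\C(f)$.  The
functions $f^aJ^b$ with $a\ge0$ and $b\in\{0,1\}$ are therefore
linearly dependent over $\C$, and hence over $\Q$.  Since $f$ is not
constant, this gives $V(f)J=U(f)$ with $U,V\in\Q[X]$ and $V\ne0$, and
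we may take $U$ and $V$ coprime.  Then $V(f(\tau_\alpha))\ne0$, because
$J(\tau_\alpha)$ is finite and $U$ and $V$ have no common root.  By
\eqref{homothety} we have $j(n\tau_\alpha)=j(\tau_\alpha)$, so
\[
2j(\tau_\alpha)=J(\tau_\alpha)\in\Q\big(f(\tau_\alpha)\big).
\]
The opposite inclusion of fields is \eqref{inclusion}, and the last
assertion follows from \eqref{levelone}.
\end{proof}

\noindent
We finish with the other approaches to Theorem~\ref{main}.  All of them
also apply to quadratic points that we do not consider.

The proof in \cite[\S3]{cms} uses the action of
$\mathrm{GL}_2(\widehat\Z)$ on modular functions and Shimura's
reciprocity law.  For each of the two orders it selects a base point,
computes the action of the unit ideles there, and reaches the other
fixed points through local generators of the ideals $I_\gamma$.
Schertz \cite[Thms.\ 4 and 7]{schertz} has a general criterion for a
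singular value to lie in a ring class field, together with a
description of its conjugates; see also \cite[\S2]{em}.  His results,
like those on ring class fields in \cite{ks}, are again derived from
the reciprocity law.

In geometric terms, $\tau_\alpha$ is the Heegner point
$(E,\ker\sqrt{-n})$ on $X_0(n)$, where $E=\C/I_\alpha$, and the Galois
action on Heegner points is described by Gross \cite{gross}.  Our
Lemma~\ref{zeros} expresses the familiar fact that this subgroup is
determined by $E$.  Theorem~\ref{main} and Proposition~\ref{descent}
can be read off from this picture.  To do so, one must first have a
model of $X_0(n)$ over $\Q$, know that the Galois action on its points
is the natural action on elliptic curves with a cyclic subgroup, and
identify its function field with $\cM$.  Formula \eqref{average}
replaces these three steps.

Closest to our proof is the classical method presented by Deuring
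\cite[\S3]{deuring}.  One proves that $\cM=\Q(j,g)$, where $g$ is
$j(n\tau)$ or $\Delta(n\tau)/\Delta(\tau)$, and expresses $f$ in terms
of $j$ and $g$ by means of traces and Lagrange interpolation.  The
resulting formula can be evaluated at $\tau_\alpha$ if $f$ is finite at
all the points $\delta_i\tau_\alpha$ and
$g(\delta_i\tau_\alpha)\ne g(\tau_\alpha)$ for $i\ge2$.  Neither
condition is guaranteed in Theorem~\ref{main}.  For example, let $n=27$
and let $\co_\alpha$ have discriminant $-27$.  The three numbers
\[
\lambda=\sqrt{-27},\qquad \frac{9+\sqrt{-27}}2,\qquad
\frac{9-\sqrt{-27}}2
\]
are primitive elements of $\co_\alpha$ of norm $27$, no two of which
differ by a unit of $\co_\alpha$.  The lattices $\lambda I_\alpha$ are
thus distinct sublattices of $I_\alpha$ with cyclic quotient of order
$27$, and they correspond to three distinct cosets
$\Gamma_0(27)\delta_i$, one of them trivial.  At all three points
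$\delta_i\tau_\alpha$, the function $j(27\tau)$ takes the value
$j(\tau_\alpha)$ and $\Delta(27\tau)/\Delta(\tau)$ takes the value
$\lambda^{-12}=27^{-6}$.  The forms $F_4$ and $F_6$ have no such
exceptions, and the exponent $m$ in \eqref{average} absorbs the poles
of $f$.  These two devices are what we add to the classical method, and
with them neither generators of $\cM$ nor the modular equation are
needed.

\end{document}
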